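# Nonergodic Equal Time Statistics of Orszag-McLaughlin Dynamics By The Reversible KAM Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The characteristic functional found by Ma and Marston gives the long-time statistics of the Orszag-McLaughlin system if the motion is ergodic. We prove that it is not ergodic when the number of modes $N\ge 9$ is a multiple of three. Quasi-periodic motions then occupy a set of positive measure, and Hopf's equation has infinitely many other zero-modes with bounded densities on the same energy sphere. Ergodicity fails in these dimensions for every energy-conserving choice of the three coupling constants, including the inviscid Lorenz-96 model. For the original system and every $N\ge 8$, we show that relaxation is at best algebraic.

## I. Introduction

A statistical theory of a deterministic system must find a stationary distribution, and it must show that the dynamics selects this distribution. For flows that conserve energy and phase-space volume, the microcanonical measure settles the first question. The second is the question of ergodicity, and it is usually left to simulation. Simulations, however, can miss small invariant regions.

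A standard test case is the model of inviscid flow due to Orszag [1] and to Orszag and McLaughlin [2]. Ma and Marston [3] found an exact stationary solution of Hopf's equation [4] for this model. Its identification with the long-time statistics assumes ergodicity, which they expected for all odd $N\ge5$ on the basis of Ref. [2] and of simulations at $N=5$. Kerin and Engler [5] later discussed a family that contains both this model and the inviscid Lorenz-96 system [6], and gave extra conserved quantities for one special member. Agazzi, Mattingly and Melikechi [7] proved ergodicity for a randomized splitting of the Lorenz-96 system. We know of no earlier proof or disproof of ergodicity for the deterministic Orszag-McLaughlin or Lorenz-96 flow in the dimensions treated here.

In this paper we disprove it for $N=9,12,15,\ldots$, and hence for infinitely many odd $N$. The tool is Kolmogorov-Arnold-Moser (KAM) theory, which Legoll, Luskin and Moeckel [8] used for the same purpose in the Nosé-Hoover oscillator. Our system is not Hamiltonian, so we need the version for reversible systems [9–11]. The general mechanism, in which tori surround elliptic equilibria of a reversible flow, is known [9, 10]. What we supply is a suitable reversal, elliptic equilibria in each of these dimensions, and a proof that their frequencies are nondegenerate. We also show that a local form of the reversal limits the rate of relaxation for every $N\ge8$.

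Section II defines the models and states the results. In Section III we review the reversible KAM theorem and reduce the problem to one about eigenvalues, which is solved in Section IV. The new characteristic functionals are given in Section V. Section VI treats arbitrary $N$, and Section VII lists what remains open.

## II. Orszag-McLaughlin Family of Dynamical Systems

Consider the equations

$$\dot x_i=\alpha\,x_{i+1}x_{i+2}+\beta\,x_{i-1}x_{i-2}+\gamma\,x_{i+1}x_{i-1},\qquad \alpha+\beta+\gamma=0, \tag{1}$$

with $x_{i+N}=x_i$. The model of Ref. [3] has $(\alpha,\beta,\gamma)=(1,1,-2)$, and the inviscid Lorenz-96 system has $(0,-1,1)$. The vector field is a sum over triads of consecutive sites. The triad $(i-1,i,i+1)$ contributes

$$(\alpha\,x_ix_{i+1},\ \gamma\,x_{i-1}x_{i+1},\ \beta\,x_{i-1}x_i) \tag{2}$$

to the rates of change of its three members. Each contribution conserves volume and $|x|^2$. The uniform probability measure $\sigma$ on the sphere $|x|=R$ is therefore invariant. Also, $\lambda x(\lambda t)$ is a solution whenever $x(t)$ is, so all values of $R>0$ are equivalent.

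The characteristic functional $\Psi(u,t)=\overline{e^{iu\cdot x(t)}}$ of an ensemble obeys Hopf's equation $i\partial_t\Psi=\hat H\Psi$, with

$$\hat H=\sum_i u_i\left(\alpha\,\partial_{i+1}\partial_{i+2}+\beta\,\partial_{i-1}\partial_{i-2}+\gamma\,\partial_{i+1}\partial_{i-1}\right),\qquad \partial_i=\partial/\partial u_i .$$

The Fourier transform of any invariant probability measure on the sphere is a zero-mode of $\hat H$. The solution of Ma and Marston is the transform of $\sigma$:

$$\Psi_0(u)=\Gamma(N/2)\,(R|u|/2)^{1-N/2}\,J_{N/2-1}(R|u|). \tag{3}$$

We prove three statements.

**(A)** *Let $N=3k$ with $k\ge3$, and let $\gamma\ne0$. The sphere contains an equilibrium $x^*$ such that every neighborhood of $x^*$ contains an invariant set of positive $\sigma$-measure. Each trajectory in this set is quasi-periodic and dense in an analytic $k$-dimensional torus. In particular, the flow is not ergodic.*

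If $\gamma=0$, then $\sum_i x_i$ is conserved [5] and ergodicity fails trivially. Thus no member of the family is ergodic in these dimensions.

**(B)** *Under the same hypotheses, $\hat H$ has infinitely many linearly independent zero-modes that come from bounded probability densities on the sphere. For an open dense set of initial probability densities in $L^1(\sigma)$, the time average of $\Psi(u,t)$ converges to a zero-mode different from $\Psi_0$.*

**(C)** *Let $N\ge8$ be arbitrary, let $\alpha\beta\gamma\ne0$, and put $m=\lfloor (N+1)/9\rfloor$. There are an equilibrium $x^*$ on the sphere and constants $C_1,C_2,C_3>0$ such that, for all small $\epsilon$,*

$$|x(0)-x^*|\le\epsilon\quad\Longrightarrow\quad |x(t)-x^*|\le C_1\epsilon\quad\text{for }|t|\le C_2\,\epsilon^{-m}. \tag{4}$$

*Moreover, for all large $t$,*

$$\sup_P\left|\int x(t)\,P(x(0))\,d\sigma(x(0))\right|\ \ge\ C_3\,t^{-N/m}\ \ge\ C_3\,t^{-16}, \tag{5}$$

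*where $P$ ranges over probability densities with Lipschitz constant at most one. The constants may depend on $N$, $R$ and the couplings.*

All three rest on one property of Eq. (2): changing the sign of exactly one member of a triad reverses the direction of time for that triad. When $N=3k$ we can do this to all triads at once, by changing the sign of every third site. Write

$$a_j=x_{3j},\qquad y_j=x_{3j+1},\qquad z_j=x_{3j+2},$$

with $j$ taken modulo $k$. Equation (1) becomes

$$\begin{aligned}
\dot a_j&=\alpha\,y_jz_j+\beta\,y_{j-1}z_{j-1}+\gamma\,y_jz_{j-1},\\
\dot y_j&=(\gamma a_j+\alpha a_{j+1})\,z_j+\beta a_j\,z_{j-1},\\
\dot z_j&=(\beta a_j+\gamma a_{j+1})\,y_j+\alpha a_{j+1}\,y_{j+1}.
\end{aligned} \tag{6}$$

With $\xi=(a,z)\in\mathbb R^{2k}$, this has the form

$$\dot y=F(\xi),\qquad \dot\xi=L(\xi)\,y, \tag{7}$$

where $F$ is quadratic and $L$ is linear. It is invariant under $(y,t)\to(-y,-t)$. Differentiating once more gives the exact equation

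$$\ddot y=-K(\xi)\,y,\qquad K(\xi)=-DF(\xi)\,L(\xi). \tag{8}$$

## III. Reversible KAM Approach

We use the following theorem of Sevryuk [9]. See also Ref. [10], and Section 5 of Ref. [11].

*Let $D\subset\mathbb R^l$ be a closed ball. Let $\omega:D\to\mathbb R^k$ be real analytic, with image contained in no hyperplane. Consider*

$$\dot\varphi=\omega(Y)+f(\varphi,Y),\qquad \dot Y=g(\varphi,Y),\qquad \varphi\in\mathbb T^k, \tag{9}$$

*where $f$ is even in $\varphi$, $g$ is odd in $\varphi$, and both are real analytic and extend to a fixed complex neighborhood of $\mathbb T^k\times D$. If $f$ and $g$ are small enough on that neighborhood, Eq. (9) has analytic invariant $k$-tori that carry quasi-periodic motion with rationally independent frequencies, each close to a torus $Y=\mathrm{const}$. As $f,g\to0$, the distance to these flat tori tends to zero, and so does the volume of the part of $\mathbb T^k\times D$ that the invariant tori do not cover.*

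Every zero $\xi^*$ of $F$ gives an equilibrium $x^*$ of Eq. (7), with $y=0$. Suppose that

(i) $K(\xi^*)$ has $k$ distinct positive eigenvalues $\nu_j=\omega_j^2$.

Then $DF(\xi^*)$ has rank $k$, by Eq. (8). Near $\xi^*$ the zeros of $F$ thus form a $k$-dimensional analytic manifold, and the frequencies $\omega_j>0$ are analytic on it. We call the equilibrium *admissible* if, in addition,

(ii) no nontrivial relation $\sum_j\kappa_j\omega_j=0$ with real constants $\kappa_j$ holds identically on this manifold near $\xi^*$.

It is enough to verify (ii) on a submanifold through $\xi^*$. The zeros of $F$ form a cone, and the frequencies are homogeneous of degree one. Hence we may rescale so that $|x^*|=R$. Homogeneity also shows that a constant combination $\sum_j\kappa_j\omega_j$ must be zero, so (ii) excludes all hyperplanes, whether or not they pass through the origin.

We now show that statement (A) holds at any admissible equilibrium. Complete $v=F(\xi)$ to analytic coordinates $(c,v)\in\mathbb R^k\times\mathbb R^k$, in which $\xi^*=(c^*,0)$. Then

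$$\dot y=v,\qquad \dot v=-K(c,v)\,y,\qquad \dot c=M(c,v)\,y,$$

with $M$ analytic. By (i) we can write $K(c,0)=S(c)\,\Omega(c)^2S(c)^{-1}$, where $S$ is real analytic and $\Omega=\mathrm{diag}(\omega_j)$. Set

$$y=\epsilon\,S\eta,\qquad v=\epsilon\,S\Omega\zeta,\qquad \eta_j=r_j\sin\varphi_j,\qquad \zeta_j=r_j\cos\varphi_j. \tag{10}$$

Since $\dot c=O(\epsilon)$ and $K(c,v)=K(c,0)+O(\epsilon)$, we have $\dot\eta=\Omega\zeta+O(\epsilon)$ and $\dot\zeta=-\Omega\eta+O(\epsilon)$. Let $Y=(c,r)$ range over a small ball $D$ centered at $c=c^*$, $r_1=\cdots=r_k=1$. Then

$$\dot\varphi=\omega(c)+O(\epsilon),\qquad \dot Y=O(\epsilon), \tag{11}$$

uniformly on a complex neighborhood that does not depend on $\epsilon$. The reversal $y\to-y$ is now $\varphi\to-\varphi$, so the error terms have the parities required in Eq. (9). For small $\epsilon$, the theorem gives invariant tori whose union has positive volume in $\mathbb R^N$. They lie as close to $x^*$ as we please when $D$ and $\epsilon$ are small.

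It remains to pass to a single sphere. Each torus has a dense trajectory, so $|x|$ is constant on it. By the scaling symmetry, its radial projection onto $|x|=R$ is again an invariant torus. Take a compact subset of positive volume in the union of the tori and project it. The projection has positive $\sigma$-measure, as polar coordinates show. The union $\mathcal K_\epsilon$ of all trajectories through the projection is the invariant set required in (A).

The scale-invariant quantity $|y|^2/|x|^2+|F(\xi)|^2/|x|^4$ lies between two positive multiples of $\epsilon^2$ on $\mathcal K_\epsilon$. A rapidly decreasing sequence of values of $\epsilon$ therefore gives pairwise disjoint invariant sets

$$\mathcal K_1,\mathcal K_2,\ldots,\qquad \sigma(\mathcal K_n)>0. \tag{12}$$

## IV. Exact Elliptic Equilibria

To finish the proof of (A), we construct an admissible equilibrium for every $k\ge3$ and all couplings with $\gamma\neq0$.

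Assume first that $\alpha\beta\gamma\ne0$. Because $\alpha\gamma+\beta\gamma=-\gamma^2<0$, and because the reflection $i\to-i$ exchanges $\alpha$ and $\beta$, we may take $\beta\gamma<0$. Every point with $y=z=0$ is an equilibrium. (This subspace is familiar from work on the stochastic Lorenz-96 model, where its transverse instability is used [12].) Writing the last two lines of Eq. (6) as $\dot y=A(a)z$ and $\dot z=B(a)y$, we have $K=-AB$ at these equilibria.

Set $a_0=a_k=0$. In the order $y_0,z_0,y_1,\ldots,z_{k-1}$, the linear system for $(y,z)$ is tridiagonal with zero diagonal. The products of opposite off-diagonal entries, with their signs changed, form the list $p_0,q_1,p_1,\ldots,q_{k-1},p_{k-1}$, where

$$p_j=-(\gamma a_j+\alpha a_{j+1})(\beta a_j+\gamma a_{j+1}),\qquad q_j=-\alpha\beta\,a_j^2. \tag{13}$$

The characteristic polynomial of this system is $\det(\lambda^2+K)$. The three-term recurrence for tridiagonal determinants then gives

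$$\chi_k(\nu)\equiv\det(\nu-K)=\nu^k-e_1\nu^{k-1}+e_2\nu^{k-2}-\cdots,$$

where $e_l$ is the sum of all products of $l$ nonadjacent members of the list. In particular,

$$\nu_1\nu_2\cdots\nu_k=e_k=p_0p_1\cdots p_{k-1}. \tag{14}$$

*Nine modes.* For $k=3$ we have $p_0=-\alpha\gamma a_1^2$ and $p_2=-\beta\gamma a_2^2$. Hence $p_0+q_1=\alpha^2a_1^2$ and $q_2+p_2=\beta^2a_2^2$, and

$$\chi_3(\nu)=\nu\,(\nu-\alpha^2a_1^2)(\nu-\beta^2a_2^2)-p_1\,(\nu-p_0)(\nu-p_2), \tag{15}$$

$$e_3=-\alpha\beta\gamma^2\,a_1^2a_2^2\,(\gamma a_1+\alpha a_2)(\beta a_1+\gamma a_2). \tag{16}$$

The coefficient $p_1$ vanishes on two lines in the $(a_1,a_2)$ plane. They are distinct because $\gamma^2-\alpha\beta=\alpha^2+\alpha\beta+\beta^2>0$, and neither is a coordinate axis. On these lines the roots are $\alpha^2a_1^2$, $\beta^2a_2^2$ and $0$.

The two nonzero roots coincide on the first line only if $\alpha^2=|\beta\gamma|$, and on the second only if $\beta^2=|\alpha\gamma|$. Together these conditions would force $|\alpha|=|\beta|=|\gamma|$, which is impossible for three nonzero numbers with zero sum. So one of the lines contains a point at which all three roots are simple.

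On a small disc about that point the roots are real, analytic and distinct, and $\nu_1,\nu_2>0$. By Eq. (16), the third root $\nu_3=e_3/(\nu_1\nu_2)$ vanishes to first order across the line. It is positive on one half of the disc, and condition (i) holds there.

For (ii), suppose that $\sum_j\kappa_j\omega_j=0$ on an open subset of this half-disc, and so by analyticity on all of it. The gradient of $\omega_3=\sqrt{\nu_3}$ is unbounded near the line, while those of $\omega_1$ and $\omega_2$ are bounded. Thus $\kappa_3=0$. A nontrivial relation would now give $\nu_2=\mu\nu_1$ for a constant $\mu>0$ with $\mu\ne1$.

In that case the minimal polynomials of $\nu_1$ and $\nu_2$ over the field $\mathbb R(a_1,a_2)$ have the same degree $d$, and their nonzero constant terms differ by the factor $\mu^d$. They are distinct irreducible factors of the cubic $\chi_3$, so $d=1$. All three roots are then rational functions. They are in fact polynomials, since $\chi_3$ is monic with polynomial coefficients, and by homogeneity they are quadratic forms.

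It follows that $\nu_1^2$ divides $e_3$, and Eq. (16) forces $\nu_1$ to be a multiple of $a_1a_2$. Both $\nu_1$ and $\nu_2$ then vanish at $a_2=0$, and so does $e_2$. But at $a_2=0$ we have $e_2=p_0p_1=\alpha\beta\gamma^2a_1^4\not\equiv0$. This contradiction proves (ii).

*Adding three modes.* Suppose that $(a_1,\ldots,a_{k-1})$ satisfies (i), and that its $k$ frequencies are linearly independent functions of these variables nearby. Pass to $3(k+1)$ sites by putting $a_k=s$ and $a_{k+1}=0$.

At $s=0$ we have $q_k=p_k=0$, so $\chi_{k+1}=\nu\chi_k$ has simple real roots. For small $s$ the roots remain simple and real, and the first $k$ remain positive. Since $p_k=-\beta\gamma s^2$, Eq. (14) gives

$$\nu_{k+1}=-\beta\gamma\,s^2\,(1+O(s)),$$

which is positive for small $s>0$. So (i) holds.

Any linear relation among the $k+1$ frequencies extends by analyticity to all small $s>0$. Letting $s\to0$ gives a relation among the original $k$ frequencies. Hence $\kappa_1=\cdots=\kappa_k=0$, and then $\kappa_{k+1}=0$. By induction, admissible equilibria exist for all $k\ge3$.

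*The original model.* For $(\alpha,\beta,\gamma)=(1,1,-2)$ the induction can start from the simple point $(a_1,a_2)=(1,-1)$. There Eq. (15) reads

$$\chi_3=\nu(\nu-1)^2-9(\nu-2)^2=(\nu-4)(\nu^2-7\nu+9),$$

so the frequencies are $2$ and $(\sqrt{13}\pm1)/2$, and (i) holds.

To check (ii), multiply together the expressions $\sum_j\pm\kappa_j\omega_{\pi(j)}$ for all signs and all permutations $\pi$. The product is a symmetric polynomial in the $\nu_j$, and hence a polynomial in $(a_1,a_2)$. A relation near $(1,-1)$ would make it vanish identically. One of its factors would then vanish identically on the half-disc above, which gives $\kappa=0$.

Consequently, for every $N=3k\ge9$, this model has admissible equilibria arbitrarily close to the point

$$x_3=-x_6=R/\sqrt2,\qquad x_i=0\ \text{ otherwise}. \tag{17}$$

*The Lorenz-96 model.* The remaining case is $\alpha\beta=0$ with $\gamma\ne0$. After a reflection and a rescaling of time we may take $(\alpha,\beta,\gamma)=(0,-1,1)$, so that

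$$\dot a_j=z_{j-1}(y_j-y_{j-1}),\qquad \dot y_j=a_j(z_j-z_{j-1}),\qquad \dot z_j=(a_{j+1}-a_j)\,y_j .$$

Now $A(a)$ is always singular, and we need different equilibria. Let $n=k-2$ and take $y=0$ together with

$$a_0=a_{n+1}=0,\qquad z_0=\cdots=z_n=b,\qquad z_{n+1}=b'. \tag{18}$$

These points are equilibria for all values of $(a_1,\ldots,a_n,b,b')$. Differentiating $\dot y_j$ gives $(Ky)_j=d_jy_j+f_jy_{j-1}$, where

$$d_0=-f_0=b'(b'-b),\qquad d_{n+1}=-f_{n+1}=b(b-b'),$$

$$d_j=a_j(a_j-a_{j+1}),\qquad f_j=a_j(a_j-a_{j-1})\qquad(1\le j\le n).$$

The matrix is cyclic and bidiagonal. With $W=\prod_{j\ne n}d_j$ we have $\prod_jf_j=(-1)^{n-1}a_1a_nW$, and therefore

$$\det(K-\nu)=\prod_j(d_j-\nu)+(-1)^{k-1}\prod_jf_j=\prod_j(d_j-\nu)+a_1a_nW. \tag{19}$$

Choose $bb'<0$ and $a_1>\cdots>a_{n-1}>0$, the second condition being empty if $n=1$. At $a_n=0$ the numbers $d_j$ with $j\ne n$ are positive, and for a generic choice they are distinct. For small $a_n>0$, Eq. (19) has a simple real root near each of them and one more near zero. The last root is positive because $\det K=a_n(a_n+a_1)W>0$. This proves (i).

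In the limit $a_n\to0$, a linear relation among the frequencies becomes $\sum_{j\ne n}\kappa_j\sqrt{d_j}=0$. If $n>1$, only $d_1$ depends on $a_1$, so $\kappa_1=0$. Repeating this argument with $a_2,\ldots,a_{n-1}$ removes $\kappa_2,\ldots,\kappa_{n-1}$. The ratio $d_0/d_{n+1}=-b'/b$ is not constant, so $\kappa_0=\kappa_{n+1}=0$. Finally $\kappa_n=0$. This proves (ii) and completes the proof of (A).

## V. Additional Characteristic Functionals

Each invariant set in Eq. (12) gives an exact zero-mode,

$$\Psi_n(u)=\frac1{\sigma(\mathcal K_n)}\int_{\mathcal K_n}e^{iu\cdot x}\,d\sigma(x). \tag{20}$$

The sets are disjoint, so these functionals are linearly independent.

The side conditions used in Ref. [3] cannot distinguish $\Psi_n$ from $\Psi_0$. Normalization and Bochner positivity hold because $\Psi_n$ is the transform of a probability measure. The energy constraints $(-\nabla_u^2)^\ell\,\Psi_n(0)=R^{2\ell}$ hold because this measure lies on the sphere. Also, $\Psi_n\to0$ as $|u|\to\infty$. To see this, approximate the density in $L^1(\sigma)$ by finite sums of plane waves. Their transforms are sums of translates of $\Psi_0$, which vanish at infinity, and they approximate $\Psi_n$ uniformly.

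Now start from any probability density $P\in L^1(\sigma)$. By the mean ergodic theorem, its time averages converge in $L^1(\sigma)$ to an invariant density. The time averages of $\Psi(u,t)$ thus converge, uniformly in $u$, to a zero-mode. The probability of each $\mathcal K_n$ is conserved, so the limit can equal $\Psi_0$ only if

$$\int_{\mathcal K_n}P\,d\sigma=\sigma(\mathcal K_n)\qquad\text{for every }n.$$

The densities that violate the first of these conditions form an open set. This set is also dense, since any other density can be moved into it by a small admixture of the uniform density on $\mathcal K_1$. This proves (B).

For $\alpha\beta\gamma\ne0$, the functional of an individual torus has a closed form in the limit of small amplitude. Here $v=A(a)z$ with $A$ invertible, so we can take $c=a$ in Eq. (10). Fix an interior point $Y=(a,r)$ of $D$ at which the frequencies are rationally independent. By (ii), almost every point has this property.

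The KAM theorem supplies invariant tori $T_\epsilon$ of Eq. (11) that converge to $\mathbb T^k\times\{Y\}$ as $\epsilon\to0$. Each carries a unique invariant probability measure, which gives the time averages along its trajectories. Any weak limit of these measures is invariant under $\dot\varphi=\omega(a)$, and is therefore uniform in $\varphi$. Let $S_j$ be the columns of $S(a)$, and split $u$ into the parts conjugate to $a$, $y$ and $z$. Averaging over the angles in Eq. (10) gives

$$\lim_{\epsilon\to0}\Psi_{T_\epsilon}\!\left(u_a,\frac{u_y}\epsilon,\frac{u_z}\epsilon\right)=e^{iu_a\cdot a}\prod_{j=1}^kJ_0\!\left(r_j\sqrt{(u_y\cdot S_j)^2+\omega_j^2\,(u_z\cdot A^{-1}S_j)^2}\right). \tag{21}$$

Unlike Eq. (3), this functional is anisotropic and has a nonzero mean.

Table I shows the size of the discrepancy in the original model. On a set of positive measure, two sites keep all but an arbitrarily small fraction of the energy for all time, however large $N=3k$ may be.

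| Moment | From $\Psi_0$ | Near the point (17) |
|---|---|---|
| $\langle x_3\rangle/R$ | $0$ | $1/\sqrt2$ |
| $\langle x_3^2\rangle/R^2$ | $1/N$ | $1/2$ |
| $\langle x_1^2\rangle/R^2$ | $1/N$ | $0$ |
| $\langle x_3x_6\rangle/R^2$ | $0$ | $-1/2$ |
| $\sum_i\langle x_i^4\rangle/R^4$ | $3/(N+2)$ | $1/2$ |

TABLE I. Moments for $(\alpha,\beta,\gamma)=(1,1,-2)$ and $N=3k\ge9$. For any prescribed tolerance, a set of initial conditions of positive measure has infinite-time averages within that tolerance of the last column.

## VI. Arbitrary Dimension

When $N$ is not a multiple of three, the pattern of sign changes does not close around the ring. It does exist if the ring is cut open. We use this to show that secular drift near a suitable equilibrium can come only from terms of high enough order to encircle the ring. As before, take $\alpha\beta\gamma\ne0$ and $\beta\gamma<0$.

Write $N=3k+\delta$ with $\delta\in\{-1,0,1\}$. Then $k\ge3$ and $m=\lfloor k/3\rfloor$. Choose integers $k_1,\ldots,k_m\ge3$ with sum $k$. Place $m$ blocks around the ring, block $g$ consisting of the $3k_g-1$ sites

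$$y_0,\ z_0,\ a_1,\ y_1,\ z_1,\ \ldots,\ a_{k_g-1},\ y_{k_g-1},\ z_{k_g-1}.$$

Leave one empty site after each block except the last, and $1+\delta$ empty sites after the last. This accounts for all $N$ sites. In each block give the $a_j$ the values constructed in Section IV, and set every other variable to zero. No triad contains two nonzero sites, so the result is an equilibrium $x^*$.

Only triads containing an $a$-site contribute to the linearization, and each of these lies inside one block. The linearization is thus the direct sum of the tridiagonal systems of Section IV, together with zero on the $a$-sites and the empty sites. We call these last two kinds of site *neutral*.

The $k$ frequencies are linearly independent functions of the amplitudes. Indeed, in a linear relation the contribution of each block must be constant, and therefore zero by homogeneity. Each nontrivial integer relation thus holds only on a set of measure zero. We choose amplitudes at which the frequencies are rationally independent, and rescale so that $|x^*|=R$.

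Let $h$ collect the displacements at the neutral sites. In each block put $y=S\eta$, $Az=S\Omega\zeta$ and $w=\zeta+i\eta$, with the matrices evaluated at $x^*$. The linearized equations are

$$\dot h=0,\qquad \dot w_j=i\omega_jw_j .$$

Two triads straddle the bond that follows the last site of block $g$. Multiply their contributions by an auxiliary parameter $\tau_g$. They contain no $a$-site, so the equilibrium and its linearization are unchanged. The original system has $\tau_1=\cdots=\tau_m=1$.

Now carry out the Poincaré-Dulac normalization [13] through degree $m$. At each degree $d=2,\ldots,m$, remove the nonresonant terms by the near-identity substitution whose correction is homogeneous of degree $d$ and has no resonant part. This substitution is unique. By rational independence, the result has the form

$$\dot h=Q(h,I)+O(\rho^{m+1}),\qquad \dot w_j=w_j\,\Lambda_j(h,I)+O(\rho^{m+1}). \tag{22}$$

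Here $I_j=|w_j|^2$ and $\rho^2=|h|^2+|w|^2$, and the polynomials $Q$ and $w_j\Lambda_j$ have degree at most $m$ in $(h,w,\bar w)$. We need two properties of their coefficients.

First, each coefficient of degree $d$ is a polynomial in $\tau$ of total degree at most $d-1$. This holds for the original quadratic vector field. Each substitution preserves it, because the divisors do not depend on $\tau$, and because inserting a term of degree $d'$ into one of degree $d$ produces degree $d+d'-1$.

Second, $Q$ and $\mathrm{Re}\,\Lambda_j$ vanish whenever some $\tau_g=0$. In that case the ring is an open chain, whose sites we number consecutively from the cut. Successive neutral sites are three apart, with at most one exception: a distance of five if $\delta=-1$, or of one if $\delta=1$. They therefore occupy at most two residue classes modulo three.

Change the sign of all sites in a class that contains no neutral site. Every remaining triad has exactly one member in this class, so the map reverses time. It fixes $x^*$ and $h$. Within each block it changes the sign of all the $y$'s or of all the $z$'s, so it sends $w_j$ to $\pm\bar w_j$.

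By their uniqueness, the normalizing substitutions commute with this map, so it also reverses the normal form. The time derivatives of $h$ and $I_j$ must then be odd under it. In the normal form these derivatives are $Q(h,I)$ and $2I_j\,\mathrm{Re}\,\Lambda_j(h,I)$, which are even. Hence they vanish.

Each coefficient of $Q$ and of $\mathrm{Re}\,\Lambda_j$ is thus divisible by $\tau_1\tau_2\cdots\tau_m$. It also has degree at most $m-1$ in $\tau$, so it is zero for all $\tau$. For the original system, Eq. (22) now gives

$$|\dot\rho|\le\mathrm{const}\cdot\rho^{m+1}.$$

Doubling a small initial value $\rho_0$ takes a time at least of order $\rho_0^{-m}$. Since $\rho$ is comparable to $|x-x^*|$, this proves Eq. (4).

For Eq. (5), let $\theta(x)=\max(\epsilon-|x-x^*|,0)$ and $P=1+\theta-\int\theta\,d\sigma$. For small $\epsilon$, this is a probability density with Lipschitz constant at most one, and $\int\theta\,d\sigma$ is of order $\epsilon^N$. Because $\sigma$ is invariant and has zero mean, Eq. (4) gives

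$$\int x^*\!\cdot x(t)\,P\,d\sigma=\int x^*\!\cdot x(t)\,\theta\,d\sigma\ \ge\ \frac{R^2}2\int\theta\,d\sigma\ \ge\ \mathrm{const}\cdot\epsilon^N$$

for $|t|\le C_2\epsilon^{-m}$. Take $\epsilon=(C_2/t)^{1/m}$, and note that $N\le9m+7\le16m$. This proves (C). In particular, correlations of Lipschitz observables admit no uniform bound that decays faster than $t^{-16}$, and the flow is not exponentially mixing.

## VII. Discussion

The functional of Ma and Marston is an exact zero-mode in every dimension. We have shown that for $N=9,12,15,\ldots$ it is one of infinitely many with a bounded density at the same energy, and that it misses the time averages on a set of positive measure. The same holds for the inviscid Lorenz-96 system, including the 36-site ring of Ref. [6]. For the original model with any $N\ge8$, relaxation to this functional is at best algebraic.

The invariant sets constructed here lie in small caps of the sphere, and we have no explicit lower bound on their measure. They are compatible with simulations in which randomly chosen trajectories reproduce Eq. (3) to high accuracy. They also do not imply a second smooth integral of motion. We have not decided whether the original model is ergodic at $N=5$, the case simulated in Ref. [3], or in larger dimensions not divisible by three.
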